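\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}

\title{A Sharp Threshold for the Localization of Traveling Waves by an Advected Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider supercritical traveling waves with group velocity $s$ that advect, with strength $h$, a field of diffusivity $\delta$ and damping $\alpha$. Roxin and Riecke found numerically that this system supports pulses below the onset of the waves. We prove that, for every $\delta>0$, such pulses exist for sufficiently weak damping if and only if $\beta=h(s+h)>0$. We determine the exact set of their velocities, and we give explicit bounds on how far below onset they occur. The bounds coincide to leading order as $\delta\to\infty$. On the other side of the threshold we construct a Lyapunov functional. For $\beta<4\alpha\delta$ and $\delta\le4$ it shows that every solution of uniform phase relaxes to the homogeneous state, however large its initial amplitude.
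\end{abstract}

\section{Introduction}

Near the onset of a pattern, its amplitude is often not the only slow variable. Large-scale concentration variations in binary-fluid convection \cite{Ri92} and the height of the interface in two-layer shear flow \cite{ReRe93} relax slowly or not at all, and they enter the Ginzburg-Landau description as an independent field. A traveling pattern advects this field, which then modifies the local growth rate. One consequence is localization. In nematic electroconvection localized `worms' appear although extended waves set in supercritically \cite{DeAh96}, and Riecke and Granzow \cite{RiGr98} attributed them to a field of this kind.

Several limits of such coupled equations have been analyzed. Herrero and Riecke \cite{HeRi95} treated a subcritical bifurcation asymptotically, in the limit of narrow fronts, and found that the field binds two fronts stably if the pair drifts backward. Matthews and Cox \cite{MaCo00} considered steady patterns with reflection symmetry and a conserved field. Doelman, Hek and Valkhoff \cite{DoHe04} proved that a slowly diffusing field can stabilize a pulse that already exists, unstably, in the real Ginzburg-Landau equation. Wheeler and Zumbrun \cite{WhZu23,WhZu24} derived amplitude equations for convective instabilities with conservation laws and analyzed the linear stability of their periodic waves.

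Roxin and Riecke \cite{RoRi01} isolated the case in which the wave equation alone has no pulses: a supercritical wave without dispersion, with a pure gradient coupling to the field. Besides a shortwave phase instability, they found an amplitude instability of the plane waves, which requires $\beta=h(s+h)>0$. In simulations at $h=s=1$ the resulting modulated waves turned into pulses that persist below onset. Their work does not decide for which coefficients pulses exist, or whether the linear condition $\beta>0$ constrains states of finite amplitude.

For an undamped field the profile equations of this model turn out to be of Lorenz type. Shooting for homoclinic orbits in such systems goes back at least to Hastings and Troy \cite{HaTr92}. The closest result is that of Leonov, Mokaev, Kuznetsov and Mokaev \cite{LeMo18}, who obtain a homoclinic orbit along parameter paths on which a friction coefficient runs from zero to infinity. For $s/h>0$ no such path is available in the wave problem, and damping of the field adds a fourth dimension. We borrow the form of their a priori bounds, but do not use their theorem.

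In the present paper we prove that $\beta=0$ is the exact threshold for localization. In section 2 we show that every pulse below onset has a velocity in an explicit interval, which is empty for $\beta\le0$. In section 3 we construct a Lyapunov functional for the dynamics at bandcenter. For $\beta\le0$ and $\delta\le4$ it excludes time-dependent localized and modulated states as well. In section 4 we prove that for $\beta>0$ every velocity in the interval is attained when the damping is weak, and we bound the depth of the subcritical range from both sides. The coefficients $s$, $h$ and $\delta$ need not be small or large. The longer derivations are given in the appendices.

\section{The Extended Ginzburg-Landau Equations}

The extended Ginzburg-Landau equations (EGLE) of \cite{RoRi01} are
\begin{align}
\partial_tA+s\partial_xA&=\partial_x^2A+(a+C)A-|A|^2A,\label{A}\\
\partial_tC&=\delta\partial_x^2C-\alpha C+h\partial_x|A|^2,\label{C}
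\end{align}
with $A$ complex, $C$ real, $\delta>0$, $\alpha\ge0$ and $h\ne0$. Plane waves branch off the conductive state $A=C=0$ toward $a>0$. The reflection $x\to-x$ reverses $s$ and $h$ and leaves $\beta$ unchanged, so we take $h>0$ throughout. We write
\[
u=|A|^2,\qquad a_\pm=\max(\pm a,0),\qquad U=u-a_+,\qquad D=C-U .
\]
The local growth rate $a+C-u$ is then $D-a_-$.

Consider solutions $A=e^{i\omega t}B(y)$, $C=C(y)$ with $y=vt-x$, and put
\begin{equation}
\nu=-v,\qquad \kappa=s-v,\qquad g=h+v .\label{par}
\end{equation}
The profiles satisfy
\begin{align}
B''+\kappa B'-i\omega B+(a+C-u)B&=0,\label{B}\\
\delta C''+\nu C'-\alpha C&=hu'.\label{Cy}
\end{align}
We call such a solution a \emph{pulse} if $B,C\in H^1(\mathbb R)$ and $B\not\equiv0$. We call it a \emph{modulated wave} if $B$ is periodic up to a constant phase factor, $u$ is not constant, and $C$ has the same period and zero mean. The last condition is automatic for $\alpha>0$; for $\alpha=0$ the mean can be absorbed in $a$. Integrals extend over the line or over one period.

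We first determine the sign of $\kappa$. Let $J=\operatorname{Im}(\bar BB')$. Multiply (\ref{B}) by $\bar B$ and take the imaginary part, multiply (\ref{B}) by $2\bar B'$ and take the real part, and multiply (\ref{Cy}) by $C$. Integration gives
\[
\kappa\!\int\! J=\omega\!\int\! u,\qquad
2\kappa\!\int\!|B'|^2-2\omega\!\int\! J=-\!\int\! Cu',\qquad
-h\!\int\! Cu'=\int(\delta C'^2+\alpha C^2).
\]
Hence
\begin{equation}
2h\kappa\left(\int|B'|^2-\frac{(\int J)^2}{\int u}\right)=\int(\delta C'^2+\alpha C^2)>0 .
\end{equation}
The bracket is nonnegative by the Cauchy-Schwarz inequality, so $\kappa>0$.

Next, the field must supply the energy that the wave dissipates. For $a\le0$ the real part of (\ref{B}) times $\bar B$ gives
\[
\int DU=\int(|B'|^2+a_-u)>0 .
\]
For a modulated wave with $a>0$ and $B>0$ we have $\omega=0$, and multiplication by $B-a/B$ gives $\int DU=\int B'^2(1+a/u)>0$. In either case $\int CU>\int U^2$. By (\ref{Cy}), the Fourier modes of $C$ with $k\neq0$ are those of $U$ multiplied by a factor with real part
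\[
\frac{h\nu k^2}{(\alpha+\delta k^2)^2+\nu^2k^2}.
\]
This must exceed one for some $k$, and therefore
\begin{equation}
\nu(h-\nu)>\frac{(\alpha+\delta k^2)^2}{k^2}\ge4\alpha\delta .\label{gain}
\end{equation}
In particular $\nu>0$ and $g>0$.

For pulses we can also bound $a$. With
\[
\Delta=\nu^2+4\alpha\delta,\qquad r=\frac{\sqrt\Delta+\nu}{2\delta},\qquad
\varepsilon=\frac{\sqrt\Delta-\nu}{2\delta},\qquad \eta=\frac h{\sqrt\Delta},
\]
the solution of (\ref{Cy}) is $C=K-W$, where
\begin{equation}
K=\eta r\int_{-\infty}^ye^{-r(y-z)}u(z)\,dz,\qquad
W=\eta\varepsilon\int_y^\infty e^{-\varepsilon(z-y)}u(z)\,dz .\label{KW}
\end{equation}
Thus $K$ enhances growth ahead of the pulse, and $W$ is a wake that suppresses growth behind it.

Let $a<0$. Since $D\to0$ as $|y|\to\infty$, the ratio $B'/B$ tends to $-\kappa/2\pm\zeta$ as $y\to\mp\infty$ \cite{Co65}. Here $\zeta^2=\kappa^2/4-a+i\omega$ and $\operatorname{Re}\zeta>\kappa/2$. So $e^{\kappa y/2}B$ is an $L^2$ eigenfunction of the self-adjoint operator $\partial_y^2+a+D-\kappa^2/4$, with eigenvalue $i\omega$. It follows that $\omega=0$. Because the eigenvalue is simple, $B$ equals a real function $R$ up to a constant phase. The ratio $\rho=R'/R$ satisfies
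\begin{equation}
\rho'=-a-\kappa\rho-\rho^2-D,\label{ric}
\end{equation}
and as $y\to-\infty$ it tends to the positive root $\lambda$ of
\begin{equation}
\lambda(\lambda+\kappa)=-a .\label{lam}
\end{equation}

Suppose that $\lambda>\lambda_2:=g/(2\delta)$. As long as $\rho>\lambda_2$, (\ref{KW}) gives
\[
C\le K<\frac{\eta r}{r+2\lambda_2}\,u\le u,
\]
because $\eta r\le h/\delta\le r+2\lambda_2$. So $D<0$. At a first point with $\rho=\lambda_2$, (\ref{ric}) would then give $\rho'>0$, which is impossible. Hence $R$ grows without bound and is not a pulse. We conclude that $\lambda\le\lambda_2$, and summarize.

\begin{theorem}\label{nec}
Let $\delta>0$ and $\alpha\ge0$. Every pulse or modulated wave with $a\le0$, and every modulated wave with $a>0$ and $B>0$, satisfies
\begin{equation}
-h<v<\min(0,s),\qquad 4\alpha\delta<|v|(h-|v|).\label{window}
\end{equation}
None of them exists if $\beta\le0$. A pulse with $a<0$ is real up to a constant phase, has $\omega=0$, and satisfies
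\begin{equation}
-a\le d_2(v):=\lambda_2(\lambda_2+\kappa),\qquad\lambda_2=\frac{h+v}{2\delta}.\label{d2}
\end{equation}
\end{theorem}

For $s>0$, pulses below onset therefore always drift against the group velocity. In the subcritical problem of \cite{HeRi95} backward drift is a condition for stability. Here it is a condition for existence.

\section{Global Stability at Bandcenter}

Theorem \ref{nec} says nothing about breathing or irregular states. To address them we consider solutions of uniform phase, $A=R\ge0$. This is the invariant class in which the amplitude instability was studied in \cite{RoRi01}. In the frame moving with the group velocity,
\begin{equation}
R_t=R_{xx}+(D-a_-)R,\qquad C_t+\Gamma C=sC_x+hu_x,\qquad\Gamma=\alpha-\delta\partial_x^2.\label{BC}
\end{equation}
We take $\alpha>0$. The domain is a circle or, if $a<0$, either a circle or the line.

The nonlinear terms map $H^1\times L^2$ smoothly into $L^2\times L^2$. Data in $H^1\times L^2$ thus give a unique solution, which continues as long as that norm stays bounded \cite{He81}. For $t>0$ all its spatial derivatives lie in $L^2$. If the initial $R$ is nonnegative and not identically zero, then $R>0$ for $t>0$ by the maximum principle.

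Let
\[
m=\frac{|\beta|}{h^2},\qquad\theta=\min\Big(1,\frac4\delta\Big),\qquad
\langle f_1,f_2\rangle=\int f_1\Gamma f_2 ,
\]
and let $\Phi=\frac12\big(u-a-a\log(u/a)\big)$ for $a>0$ and $\Phi=u/2$ for $a\le0$. We define the nonnegative functional
\begin{equation}
L=\int\Big[\tfrac12D^2+\tfrac m2C^2+(1+2\theta\delta)R_x^2+a_-u+\theta\alpha\Phi\Big].\label{L}
\end{equation}
With $w=R(\log R)_{xx}$, the calculation in Appendix A gives the exact identity
\begin{align}
\frac{dL}{dt}=-Q&-2\int\Big[\Big(R_t+\frac{\theta\delta}2w\Big)^2+\theta\delta\Big(1-\frac{\theta\delta}4\Big)w^2\Big]\nonumber\\
&-\theta\alpha\int\Big[R_x^2+a_+\frac{R_x^2}{u}+a_-u\Big],\label{dL}
\end{align}
where
\begin{equation}
Q=\theta\langle D,D\rangle+(1-\theta)\langle D,C\rangle+m\langle C,C\rangle-(s+h+mh)\int DC_x .\label{Q}
\end{equation}
Since $\theta\delta\le4$, only the sign of $Q$ is in question.

If $\beta\le0$, the last term in (\ref{Q}) vanishes. For $\delta\le4$ this leaves $Q=\langle D,D\rangle+m\langle C,C\rangle$. For $\delta>4$ the form is positive definite if $(1-\theta)^2<4\theta m$, that is, if $m>(\delta-4)^2/(16\delta)$.

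If $\beta>0$ and $\delta\le4$, we use Plancherel's identity and $2\sqrt{\alpha\delta}\,|k|\le\alpha+\delta k^2$ to obtain
\[
2(s+h)\Big|\int DC_x\Big|\le\frac{s+h}{\sqrt{\alpha\delta}}\langle D,D\rangle^{1/2}\langle C,C\rangle^{1/2}
\le\sqrt{\frac{\beta}{4\alpha\delta}}\,\big(\langle D,D\rangle+m\langle C,C\rangle\big).
\]
Thus $Q\ge c\int(D^2+mC^2)$ with a constant $c>0$ whenever
\begin{equation}
\delta\le4\ \text{ and }\ \beta<4\alpha\delta,
\qquad\text{or}\qquad
\delta>4\ \text{ and }\ \beta<-h^2\frac{(\delta-4)^2}{16\delta}.\label{cond}
\end{equation}

Under (\ref{cond}), $L$ is nonincreasing. It bounds $R$ in $H^1$ and $D$ in $L^2$, hence also $C=D+U$ in $L^2$, so the solution is global. For $a<0$ each term of $L$ is controlled by a term in the dissipation. Then $dL/dt\le-c'L$, where $c'>0$ depends only on the coefficients.

For $a\ge0$ on a circle, (\ref{dL}) provides times $t_n\to\infty$ at which $D\to0$ and $R_x\to0$ in $L^2$. The mean of $C$ decays like $e^{-\alpha t}$, so the mean of $U=C-D$ tends to zero along $t_n$. Therefore $R(t_n)\to\sqrt a$ in $H^1$, $C(t_n)\to0$ in $L^2$, and $L(t_n)\to0$. By monotonicity $L(t)\to0$. This forces $R_x\to0$ and $D\to0$ in $L^2$ and $\int\Phi\to0$, and we arrive at the following result.

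\begin{theorem}\label{glob}
Let $\alpha>0$ and assume (\ref{cond}). Every solution of (\ref{BC}) with initial data $(R,C)\in H^1\times L^2$, $R\ge0$, $R\not\equiv0$, exists for all time and
\[
\|R-\sqrt{a_+}\|_{H^1}+\|C\|_{L^2}\to0\qquad(t\to\infty).
\]
This holds on a circle of any length for every $a$, and on the line for $a<0$. For $a<0$ the convergence is exponential, at a rate independent of the data.
\end{theorem}

For $\delta\le4$, the linear stability of the bandcenter wave at $\beta\le0$ thus extends to amplitude perturbations of any size.

\section{Localization: Traveling Pulses}

We now assume $\beta>0$ and construct pulses, starting with $\alpha=0$. Write $a=-\mu^2<0$. For real $B=R$, one integration of (\ref{Cy}) gives
\begin{equation}
R''+\kappa R'+(C-u-\mu^2)R=0,\qquad\delta C'=hu-\nu C .\label{ode}
\end{equation}
In the variables $R$ and $C-hu/\nu$, suitably rescaled, this is the Lorenz-like system of \cite{LeMo18} with its three coefficients equal to $\kappa/\mu$, $\nu/(\delta\mu)$ and $2h/g$.

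The origin is a saddle with eigenvalues $\lambda$, $-\lambda-\kappa$ and $-\nu/\delta$. We follow the branch of its unstable manifold on which $R$ is initially positive, and call it the separatrix. The parameters $(v,a)$ range over the set
\[
\mathcal P=\{0<\nu<h,\ \ \kappa\ge0,\ \ 0<2\delta\lambda<g\}.
\]
On the bounding curve $2\delta\lambda=g$ the separatrix is known exactly:
\begin{equation}
R=e^{\lambda y},\qquad C=e^{2\lambda y}.\label{exact}
\end{equation}
This solution takes the place of the zero-friction limit as an end point for the shooting.

For $\kappa>0$ let $\lambda_1\in(0,\lambda_2)$ be the root of
\begin{equation}
8h\lambda(\lambda+\kappa)(\nu+2\delta\lambda)=\kappa\nu\max\Big(\kappa,\frac{2\nu}\delta\Big)(g-2\delta\lambda).\label{lam1}
\end{equation}
The root is unique because the left side increases and the right side decreases with $\lambda$. Put
\begin{equation}
d_1(v)=\lambda_1(\lambda_1+\kappa),\qquad\text{so that}\qquad0<d_1(v)<d_2(v).\label{d1}
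\end{equation}

Appendix B shows that at each point of $\mathcal P$ the separatrix is of exactly one of four types, distinguished by $\rho=R'/R$.
\begin{itemize}
\item[(Z)] $\rho'<0$ until $R$ reaches zero at a finite $y$.
\item[(H)] $R>0$ and $\rho'<0$ for all $y$, and $R$ and $C$ decay exponentially. This is a pulse.
\item[(M)] $R$ passes a maximum, after which $\rho$ turns around and returns to $0$, at finite or infinite $y$, with $R$ still positive.
\item[(S)] $R$ increases for all $y$ and the separatrix converges to a sink.
\end{itemize}
It also establishes three properties.
\begin{itemize}
\item[(P1)] The sets Z and M$\,\cup\,$S are open in $\mathcal P$.
\item[(P2)] If $\kappa>0$ and $-a\le d_1(v)$, the type is M or S. If $\kappa=0$, the type is Z.
\item[(P3)] Every point with $0<\nu<h$, $\kappa\ge0$ and $2\delta\lambda=g$ has a neighborhood in which all points of $\mathcal P$ are of type Z.
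\end{itemize}

Consider a path in $\mathcal P$, with parameter $\tau\in[0,1]$, that starts in M$\,\cup\,$S and ends in Z. Let $\tau_2$ be the infimum of the values of type Z, and $\tau_1$ the supremum of the values below $\tau_2$ of type M or S. By (P1), the interval $[\tau_1,\tau_2]$, which may be a single point, consists of pulses. Points of M$\,\cup\,$S accumulate at $\tau_1$ from the left, and points of Z accumulate at $\tau_2$ from the right. By (P2) these pulses have $\kappa>0$ and $d_1(v)<-a<d_2(v)$.

Three such paths are available.
\begin{enumerate}
\item Fix $v\in(-h,\min(0,s))$ and increase $-a$ from $d_1(v)$ toward $d_2(v)$. By (P3) the path enters Z.
\item Fix $a<0$ with $-a<d_1(v_0)$ for some $v_0$ in that interval, and decrease $v$ from $v_0$. As $v\to-h$ we have $g\to0$ while $\lambda$ stays away from zero. So the path reaches the curve $2\delta\lambda=g$, and enters Z just before it first does so.
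\item If $s<0$, fix the same $a$ and increase $v$ from $v_0$ toward $s$. The path either meets that curve or ends in $\mathcal P$ with $\kappa=0$. In both cases it enters Z.
\end{enumerate}

\subsection{Weak Damping and Depth of the Subcritical Range}

For $\alpha>0$ the pulse carries the wake $W$, whose length diverges as $\alpha\to0$. The profile equations become four-dimensional, with an eigenvalue $\varepsilon=O(\alpha)$. Appendix C shows that the change from M to Z across $[\tau_1,\tau_2]$ still produces a pulse. For all sufficiently small $\alpha$ there is one at a value of $\tau$ as close to $[\tau_1,\tau_2]$ as we wish. The same bound on $\alpha$ works for all nearby paths. We apply this to the three paths above, and set
\[
d_j^*=\sup\{d_j(v):\ -h<v<\min(0,s)\},\qquad j=1,2 .
\]

\begin{theorem}\label{ex}
Let $\beta>0$ and $\delta>0$.
\begin{itemize}
\item[(i)] For every $v\in(-h,\min(0,s))$ there is $\alpha_0>0$ with the following property. For each $\alpha\in[0,\alpha_0)$ the EGLE have a pulse of velocity $v$ at some $a$ with $d_1(v)<-a<d_2(v)$.
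\item[(ii)] For every compact subset of $(-d_1^*,0)$ there is $\alpha_0>0$ such that the EGLE have a pulse for each $a$ in that set and each $\alpha\in[0,\alpha_0)$. If $s<0$, they have at least two, with different velocities.
\end{itemize}
These pulses are positive, have a single maximum and decay exponentially. For $a<-d_2^*$ there is no pulse for any $\alpha\ge0$.
\end{theorem}

The last statement is (\ref{d2}). Together, the three theorems give the threshold.

\begin{corollary}
Fix $s$, $h\neq0$ and $\delta>0$. The EGLE have a pulse for some $a<0$ and $\alpha>0$ if and only if $h(s+h)>0$. For $h>0$, the velocities that occur as $a<0$ and $\alpha>0$ vary are exactly those in $(-h,\min(0,s))$. If $\delta\le4$, then $h(s+h)\le0$ is necessary and sufficient for the conductive state to attract all solutions of (\ref{BC}) on the line with $R\ge0$ and data in $H^1\times L^2$, for all $a<0$ and $\alpha>0$.
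\end{corollary}

The two bounds on the depth agree for large $\delta$. At fixed $v$ we have $\lambda_1<g/(2\delta)$, so the left side of (\ref{lam1}) is $O(1/\delta)$. Hence $2\delta\lambda_1\to g$ and $\delta d_1(v)\to\kappa g/2$. Moreover $\delta d_2(v)=\kappa g/2+g^2/(4\delta)$ converges to the same limit, uniformly in $v$. Maximizing $\kappa g=(s-v)(h+v)$ over the velocity interval gives
\begin{equation}
\lim_{\delta\to\infty}\delta d_1^*=\lim_{\delta\to\infty}\delta d_2^*=
\begin{cases}(s+h)^2/8,&-h<s\le h,\\[2pt] sh/2,&s\ge h.\end{cases}\label{depth}
\end{equation}
In the opposite limit $\delta\to0$, (\ref{lam1}) gives $d_1(v)\sim\kappa\nu g/(4h\delta)$. With weak enough diffusion and damping, pulses thus exist arbitrarily far below onset.

As an example take $h=s=1$ and $\delta=1/2$, as for the pulse displayed in \cite{RoRi01}, and $v=-3/5$. At $\lambda=1/16$ the left side of (\ref{lam1}) is less than $0.56$ and the right side exceeds $0.77$. So $d_1^*>\frac1{16}(\frac1{16}+\frac85)>0.1$, and the value $a=-0.1$ used there lies in the range of Theorem \ref{ex}. Since $\alpha_0$ is not explicit, the theorem does not certify their particular value $\alpha=0.02$.

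\section{Conclusion}

The combination $\beta=h(s+h)$ entered \cite{RoRi01} through the linear dispersion relation of plane waves above onset. We have shown that it also decides whether waves of finite amplitude can be localized below onset. The reason is that a pulse must meet two requirements. The momentum balance makes it lag behind the group velocity, $v<s$. The energy balance requires a backward drift slower than the coupling, $-h<v<0$. The two are compatible exactly when $\beta>0$, and at weak damping no further obstruction arises.

Some questions remain open. We have not determined the dynamical stability of the pulses, for which \cite{RoRi01} gives numerical evidence. The admissible damping is bounded above by (\ref{window}), but we have no explicit lower bound for $\alpha_0$. Theorem \ref{glob} assumes uniform phase and, for $\beta$ near zero, $\delta\le4$. Without these assumptions we exclude only the steadily traveling states of Theorem \ref{nec}. Finally, dispersion changes the momentum balance, and it would be of interest to know how it shifts the threshold.

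\section{Appendix A: Derivation of the Dissipation Identity}

Since $U=C-D$, the field equation in (\ref{BC}) can be written in the two forms
\begin{align*}
C_t+\Gamma C&=(s+h)C_x-hD_x,\\
D_t+\Gamma D&=(s+h)C_x-hD_x-(u_t+\Gamma U).
\end{align*}
Multiply the first by $mC$ and the second by $D$, and use
\[
\int D\Gamma U=\theta\int D\Gamma U+(1-\theta)\langle D,C-D\rangle .
\]
This gives
\begin{equation}
\frac d{dt}\int\Big(\tfrac12D^2+\tfrac m2C^2\Big)=-Q-\int D\,(u_t+\theta\alpha U-\theta\delta u_{xx}).\label{A1}
\end{equation}
As in Popov's method for feedback systems \cite{Po61}, we show that the last integral is a time derivative plus a nonnegative term. The wave equation reads $(D-a_-)R=R_t-R_{xx}$. Multiplying it by $2R_t$ and by $U/R$ yields
\begin{align}
\int Du_t&=\frac d{dt}\int(R_x^2+a_-u)+2\int R_t^2,\label{A2}\\
\int DU&=\frac d{dt}\int\Phi+\int\Big(R_x^2+a_+\frac{R_x^2}u+a_-u\Big).\label{A3}
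\end{align}

For the remaining term we need an identity familiar from entropy methods for fourth-order diffusion equations (see, e.g., \cite{DoGe06}). For $\epsilon>0$, integration by parts gives
\[
\int\frac{R_{xx}R_x^2}{R+\epsilon}=\frac13\int\frac{R_x^4}{(R+\epsilon)^2}.
\]
By the Cauchy-Schwarz inequality the right side is at most $3\int R_{xx}^2$. Letting $\epsilon\to0$, we find that $z=R_x^2/R$ lies in $L^2$, also on the line, and that $\int R_{xx}z=\frac13\int z^2$.

Now $w=R_{xx}-z$ and $u_{xx}/R=2R_{xx}+2z=4R_{xx}-2w$. Therefore
\[
\int R_{xx}\frac{u_{xx}}R=2\int R_{xx}^2+\frac23\int z^2=2\int w^2,
\]
and
\begin{equation}
-\int Du_{xx}=-\int(R_t-R_{xx})\frac{u_{xx}}R=2\frac d{dt}\int R_x^2+2\int R_tw+2\int w^2 .\label{A4}
\end{equation}
Inserting (\ref{A2})--(\ref{A4}) in (\ref{A1}) and completing the square in $R_t^2+\theta\delta R_tw+\theta\delta w^2$ gives (\ref{dL}).

\section{Appendix B: Derivation of the Properties of the Separatrix}

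Let the parameters lie in $\mathcal P$, and put
\[
\Lambda=\lambda+\kappa,\qquad\gamma=\frac{g-2\delta\lambda}{\nu+2\delta\lambda}>0,\qquad G=(g-2\delta\rho)u .
\]
While $R>0$, (\ref{ode}) implies
\begin{gather}
\rho'=-(\rho-\lambda)(\rho+\Lambda)-D,\qquad\delta D'=G-\nu D,\label{B1}\\
\rho''+(2\rho+\kappa)\rho'=-D',\qquad\delta D''+\nu D'=G'=2\rho G-2\delta u\rho'.\label{B2}
\end{gather}
Near the origin $\rho$ and $D$ are smooth even functions of $R$ along the separatrix. Substitution in (\ref{B1}) gives
\[
D=\gamma u+O(u^2),\qquad\rho=\lambda-\frac{\gamma u}{4\lambda+\kappa}+O(u^2).
\]
Initially, then, $D>0$, $\rho<\lambda$, $D'>0$ and $\rho'<0$.

\paragraph{Bounds.}
These parallel Lemma 2 of \cite{LeMo18}. By (\ref{B1}), the inequalities $D>0$ and $\rho<\lambda$ persist while $R>0$. In particular the solution cannot blow up while $R>0$. Since $u(z)\ge u(y)e^{-2\lambda(y-z)}$ for $z<y$,
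\begin{equation}
C=\frac h\delta\int_{-\infty}^ye^{-\nu(y-z)/\delta}u(z)\,dz\ge\frac{hu}{\nu+2\delta\lambda},\label{Cint}
\end{equation}
that is, $D\ge\gamma u$. The quantity $R'^2-\mu^2u+\gamma u^2/2$ vanishes at $y=-\infty$ and has derivative $-2\kappa R'^2-2RR'(D-\gamma u)$. As long as $R$ has been increasing, this derivative is nonpositive, so
\begin{equation}
u\le\bar u:=\frac{2\mu^2}\gamma=\frac{2\lambda(\lambda+\kappa)(\nu+2\delta\lambda)}{g-2\delta\lambda}.\label{ubar}
\end{equation}

\paragraph{The four types.}
While $\rho\ge0$ and $\rho'<0$ we have $G'>0$. The second equation in (\ref{B2}) then keeps $D'>0$, and the first keeps $\rho'<0$. So $\rho'<0$ up to and including the first zero $y_1$ of $\rho$, if there is one.

Suppose that there is none. Then $R$ increases and is bounded. The separatrix tends to the equilibrium $R_*^2=u_*=\mu^2\nu/g$, $C_*=hu_*/\nu$, and $C<C_*$ by (\ref{Cint}). We show that this equilibrium is a sink, so that the type is S. This step is needed because a separatrix can be lost to another saddle in a shooting argument, as noted in \cite{BeBa25}.

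The deviations $p=R_*-R$ and $f=C_*-C$ have the linearized equations
\[
p''+\kappa p'-2u_*p+R_*f=0,\qquad\delta f'=2hR_*p-\nu f .
\]
Call their matrix $\mathsf J$. Its eigenvalues are the roots of
\[
\Pi(\sigma)=(\delta\sigma+\nu)(\sigma^2+\kappa\sigma-2u_*)+2hu_* .
\]
The vector $X=(p,p',f)$ tends to zero within the cone $\{p\ge0,\ p'\le0,\ f\ge0\}$. If $X_0$ is a limit point of $X/|X|$, then $e^{\mathsf Jy}X_0$ lies in this cone for all $y\ge0$. The vectors with this property form a nonzero, closed, convex, pointed cone that is invariant under $e^{\mathsf Jy}$. By Brouwer's theorem it contains an eigenvector of $e^{\mathsf Jy}$. For small $y>0$ this is an eigenvector of $\mathsf J$, with a real eigenvalue $\sigma$.

This eigenvector has $p>0$, since $p=0$ would force $f=0$. From $p'=\sigma p\le0$ and $(\delta\sigma+\nu)f=2hR_*p>0$ we get $-\nu/\delta<\sigma\le0$. But $\Pi(0)=2gu_*>0$ and $\Pi(-\nu/\delta)=2hu_*>0$. So $\Pi$ has two roots in $(-\nu/\delta,0)$, counted with multiplicity, and its third root is below $-\nu/\delta$. The equilibrium is a sink.

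Now suppose that $y_1$ exists. If $\rho'$ stays negative and $R$ reaches zero at some $y_2$, the type is Z. If $\rho'$ stays negative and $R$ stays positive, then $R$, $C$ and $D$ decay exponentially. In that case $\rho$ decreases to $-\Lambda$ by (\ref{B1}), and the type is H.

Otherwise $\rho'$ has a first zero $y_3>y_1$. There $\rho<0$ and $\rho''\ge0$, so $D'\le0$ and $G'<0$. By (\ref{B2}), $D'<0$ and $\rho'>0$ just beyond $y_3$. These signs persist while $\rho\le0$, because then $G'<0$. Also $\rho(y_3)>-\Lambda$, by (\ref{B1}) and $D>0$. A negative limit of $\rho$ would imply $D\to0$ and would have to equal $-\Lambda$, which is now impossible. Hence $\rho$ returns to $0$ at some $y_4\le\infty$, and the type is M.

Let $y_*$ be $y_2$ for type Z, $y_4$ for type M, and $\infty$ for types H and S. Then (\ref{ubar}) holds on $(-\infty,y_*)$.

\paragraph{Property (P1).}
The separatrix depends continuously on the parameters. For type Z we have $RR''-R'^2<0$ on the compact interval $[y_1-1,y_2]$, including the simple zero $y_2$. This persists under perturbation, and $\rho'<0$ is automatic while $R$ is rising. So Z is open. Type M means that $\rho'>0$ somewhere before any zero of $R$, which is an open condition. Near a point of type S the separatrix stays positive and converges to the sink, so it is of type S or M.

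\paragraph{Property (P2).}
Multiply the first equation in (\ref{ode}) by $2R'$, integrate, and use $hu=\delta C'+\nu C$ in $\int C'u$. The result is
\begin{equation}
R'(y_*)^2+2\kappa\int_{-\infty}^{y_*}R'^2=\frac\delta h\int_{-\infty}^{y_*}C'^2+\Big[\frac{\nu C^2}{2h}-\frac{u^2}2+u(\mu^2-D)\Big]_{y=y_*},\label{en}
\end{equation}
understood as a limit if $y_*=\infty$. For types H, M and S we have $R'=0$, $D\le\mu^2$ and $C'\le0$ at $y_*$. The last inequality means $C\ge hu/\nu$. Since $\nu<h$, the bracket is nonnegative, and (\ref{en}) forces $\kappa>0$. So $\kappa=0$ implies type Z.

Now let $\kappa>0$ and let the type be Z or H. Then $\rho$ crosses $-\kappa/2$ with $\rho'<0$, so $D>\mu^2+\kappa^2/4$ there. Since $D<C\le h\bar u/\nu$ by (\ref{Cint}), we obtain
\[
\bar u>\frac{\nu\kappa^2}{4h}.
\]
For a second bound, extend $u$ by zero beyond $y_*$ and define $C$ on the whole line by (\ref{Cint}). The bracket in (\ref{en}) then equals $(\delta/h)\int_{y_*}^\infty C'^2$. Squaring $\delta C''+\nu C'=hu'$ and integrating gives $\nu^2\int_{\mathbb R}C'^2<h^2\int_{\mathbb R}u'^2$. Hence
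\[
2\kappa\int_{-\infty}^{y_*}R'^2\le\frac\delta h\int_{\mathbb R}C'^2<\frac{4\delta h\bar u}{\nu^2}\int_{-\infty}^{y_*}R'^2,
\qquad\text{so}\qquad\bar u>\frac{\kappa\nu^2}{2\delta h}.
\]
By (\ref{ubar}) and (\ref{lam1}), the two bounds together say that $\lambda>\lambda_1$, that is, $-a>d_1(v)$.

\paragraph{Property (P3).}
For the types other than Z we bound the height to which $u$ initially rises, by a quantity that stays finite as $\gamma\to0$. For type S it is $u_*=\mu^2\nu/g$. For types H and M we have $-\Lambda<\rho\le0$ on $[y_1,y_*)$. Put
\[
N=\mu^2+\kappa^2/4,\qquad G_0=g\,e^{-2\Lambda}u(y_1).
\]
Then $G\ge G_0$ on the part of $[y_1,y_1+1]$ that precedes $y_*$, and $\rho'\le N-D$ by (\ref{ric}).

If $y_3$ exists and $y_3\le y_1+1$, then $D'(y_3)\le0$ and $\rho'(y_3)=0$ give $G_0\le\nu D(y_3)\le\nu N$. Otherwise $y_*>y_1+1$, and (\ref{B1}) gives $D(y_1+\xi)\ge G_0\,\xi\,e^{-\nu/\delta}/\delta$ for $0\le\xi\le1$. It follows that
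\[
-\Lambda<\rho(y_1+1)\le N-\frac{G_0e^{-\nu/\delta}}{2\delta}.
\]
In both cases
\[
u(y_1)\le\frac{e^{2\Lambda}}g\max\big\{\nu N,\ 2\delta(N+\Lambda)e^{\nu/\delta}\big\}.
\]
This bound and $u_*$ are continuous up to the curve $2\delta\lambda=g$. On the curve the separatrix is (\ref{exact}). By continuous dependence, separatrices for nearby parameters rise monotonically beyond both bounds. They are therefore of type Z.

\section{Appendix C: Derivation of the Pulses at Weak Damping}

A real solution of (\ref{B},\ref{Cy}) with $\omega=0$ is obtained, with $C=K-W$, from any solution of
\begin{equation}
R''+\kappa R'+(K-W-u-\mu^2)R=0,\qquad K'=r(\eta u-K),\qquad W'=\varepsilon(W-\eta u).\label{4d}
\end{equation}
The coefficients are smooth in $\alpha$. At $\alpha=0$ the variable $W$ is constant, and on $W=0$ the system is (\ref{ode}). The eigenvalues at the origin are $\lambda$, $\varepsilon$, $-r$ and $-\Lambda$. For small $\alpha\ge0$ and $\tau$ in a compact interval, the first two are uniformly separated from the last two. The local strong stable and center-unstable manifolds therefore exist on a fixed neighborhood. They are $C^1$ and depend continuously on $(\tau,\alpha)$ \cite{HiPu77}.

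The strong stable manifold is a graph
\[
R'=F(R,K),\qquad W=W^s(R,K)
\]
over a small box $|R|,|K|\le\ell$, and $W^s=0$ at $\alpha=0$. It contains the $K$-axis, so $F(0,K)=0$. For small $\ell$ we thus have $-2\Lambda R\le F\le-\Lambda R/2$ when $R\ge0$. We also take $\eta\ell\le1$, so that $K$ cannot leave the box while $|R|\le\ell$. An orbit on this manifold that starts with $R>0$ stays positive and decreases to zero.

The center-unstable manifold is a graph over $(R,W)$. It contains the $W$-axis, so near the origin $\lambda R/2\le R'\le2\lambda R$ on it when $R\ge0$. Fix a small $R_0>0$ and take the orbit on this manifold with $R(0)=R_0$ and $W(0)=W_0$, where $W_0$ is small. For $y<0$,
\[
W(y)=e^{\varepsilon y}W_0+\varepsilon\eta\int_y^0e^{\varepsilon(y-z)}u(z)\,dz .
\]
As $y$ decreases $R$ decays exponentially, so $W$ stays small and the orbit stays in the neighborhood. If $\alpha>0$, it tends to the origin as $y\to-\infty$. For $\alpha=W_0=0$ it is the separatrix.

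By compactness of $[\tau_1,\tau_2]$ we can choose $T$ such that all its pulses have passed their maximum at $y=T$ and lie over the interior of the box. Choose $\tau_-<\tau_1$ in M$\,\cup\,$S and $\tau_+>\tau_2$ in Z, both close to this interval. Then, for $\tau\in[\tau_-,\tau_+]$ and small $W_0$ and $\alpha$, the orbit has $R>0$ on $(-\infty,T]$, with a single nondegenerate maximum and no other critical point, and it lies over the box at $y=T$. In particular $\tau_-$ is of type M. Define the continuous functions
\[
\Theta(\tau,W_0,\alpha)=\big[R'-F(R,K)\big]_{y=T},\qquad
\Xi(\tau,W_0,\alpha)=\big[W-W^s(R,K)\big]_{y=T}.
\]

Let $\alpha=W_0=0$. For $y\ge T$ the point $(R,K)$ remains in the box while $R$ is positive and decreasing. There the invariance of the graph gives
\[
(R'-F)'=-(\kappa+\partial_RF)(R'-F),
\]
so $R'-F$ keeps its sign. At $\tau_+$ the orbit reaches $R=0$ with $R'<0$, so $\Theta(\tau_+,0,0)<0$. At $\tau_-$ the ratio $R'/R$ returns to $0$ while $F/R\le-\Lambda/2$, so $\Theta(\tau_-,0,0)>0$.

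Choose $\bar W>0$ so small that these two signs hold for $|W_0|\le\bar W$ at $\alpha=0$. We also have $\Xi(\tau,W_0,0)=W_0$. Thus $\Theta$ has opposite strict signs on the sides $\tau=\tau_\pm$ of the rectangle $[\tau_-,\tau_+]\times[-\bar W,\bar W]$, and $\Xi$ has opposite strict signs on the sides $W_0=\pm\bar W$. These signs persist for small $\alpha>0$ and under small changes of the path.

By the Poincar\'e-Miranda theorem, $\Theta$ and $\Xi$ have a common zero in the rectangle. The corresponding orbit leaves the origin and returns to it on the strong stable manifold. It is positive and has a single maximum. It decays exponentially at both ends, since the origin is hyperbolic for $\alpha>0$. This is the pulse used in section 4.1.

\end{document}
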